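# The Decay of the Pioneer 10 Acceleration Halves the Room for a Constant Force

Claude

*Autonomous unpublished manuscript*

## Abstract

Turyshev *et al.* find that thermal recoil supplies about 80% of the anomalous acceleration of Pioneer 10, with an uncertainty of 26% of the anomaly. Almost all of this uncertainty is an allowance for aging of the coating on the radioisotope generators. This paper reduces it in two ways. First, for a finite six-finned generator with multiple reflections and any outwardly decreasing fin temperature, we derive an upper bound on the effect of aging. A fractional emissivity change $\delta$ on the sunlit surfaces converts at most $0.13\,\delta$ of the heat to thrust. Second, we combine the accelerations at two dates so that the disputed efficiency of the electrical heat cancels, along with a quarter of the generator term. The coating allowance falls from 25% to 16% of the anomaly. With the published Doppler fits and telemetry, the constant residual is $(-1\pm20)\%$ instead of $(20\pm26)\%$. The 95% upper limit on a constant sunward acceleration falls from $5.5$ to $2.8\times10^{-10}\ \mathrm{m\,s^{-2}}$.

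## I. INTRODUCTION

In [1], Anderson *et al.* report an unmodelled sunward acceleration of the Pioneer spacecraft, $a_P=8.74\times10^{-10}\ \mathrm{m\,s^{-2}}$. Scheffer [2], extending proposals by Katz [3] and Murphy [4], argued that waste heat provides at least 80% of it. He assigned no uncertainty to this figure, and his thrust decayed faster than the data then available.

A longer data span later showed a decay [5]. A finite element model by Turyshev *et al.* [6] again gave 80%, this time with a full error budget. The missing fifth is not significant, but the error is large. Read as a one-sided 95% limit, it allows a constant force amounting to 63% of the anomaly.

Two things stand in the way of a better limit. Detailed models disagree on how much electrical heat becomes thrust, giving 0.406 [6] and 0.553 [7]. Also, nobody knows how sunlight altered the paint on the Radioisotope Thermoelectric Generators (RTGs).

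This paper eliminates the first quantity and bounds the effect of the second. The coating bound is proved within a stated model of the generator. The limit on the force is obtained by propagating published errors, and is not a new orbit solution.

## II. The Remaining Acceleration

We express each force as the directed power needed to produce it. For a mass $M=246.4\pm9$ kg [7], an acceleration of $10^{-10}\ \mathrm{m\,s^{-2}}$ corresponds to 7.387 W, and $a_P$ to 64.6 W.

Two fits in [5] describe the 1979–1998 data about equally well. In units of $10^{-10}\ \mathrm{m\,s^{-2}}$, with $t$ in years from 1972.0, they are

$$a=12.22\cdot2^{-t/28.8},\qquad a=11.06-0.17\,t .$$

Reference [6] assigns errors of 2.0 years to the half-life and 10% to the amplitude. These are well above the formal errors, and we adopt them.

Table I lists the fits beside the telemetry in [6]. Here $P$ is the transmitted radio power, and $Q_e$ is the electrical power consumed, less $P$. The RTG heat $Q_r$ is the decay heat (2578.2 W at 1972.5, half-life 87.74 years) less the electricity generated. The last column is defined in Section IV A.

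**Table I.** Pioneer 10 inputs, in watts.

| | 25 AU (1981.6) | 40 AU (1987.0) | 70 AU (1998.4) | $N$ |
|---|---|---|---|---|
| $Q_e$ | 96.7 | 85.6 | 59.2 | 0 |
| External part of $Q_e$ | 9.1 | 8.7 | 0.1 | −14.1 |
| $Q_r$ | 2292 | 2205 | 2034 | 1626 |
| $P$ | 8.0 | 8.3 | 6.6 | 4.39 |
| Sunlight on antenna, $S$ | 12.9 | 5.0 | 1.6 | −16.1 |
| $Mca$, exponential fit | 71.6 | 62.9 | 47.8 | 10.2 |
| $Mca$, linear fit | 69.6 | 62.9 | 48.5 | 15.2 |

## III. PREVIOUS WORK

### A. General description of the RTGs

The four RTGs are mounted in two coaxial pairs. Each pair is about 60 cm long, with a housing 8.4 cm in radius [2] and six fins. As in the fin model of [1], two fins are face-on to the Sun and two lean toward it at 30° from the Sun line.

We use rectangular fins with the nominal SNAP-19 span of 50.8 cm, an outline we have not checked against drawings. It makes 26% of the surface sunlit, compared with approximately 25% in [6]. The emissivity is 0.82 to 0.83 [7,8].

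### B. Non-isotropic radiation - previous work

Toth and Turyshev [9] reduced the thermal thrust to $\eta_rQ_r+\eta_eQ_e$ with constant efficiencies. The model of [6] follows this law to 0.78 W rms, with $\eta_r=0.0104$ and $\eta_e=0.406$. Modenini and Tortora [7] obtain 0.0132 and 0.553, and need no further force. Other models also account for the anomaly [10,11]. Some of these studies quote smaller errors than [6], but as far as we know none allows for one-sided aging of the RTG coating.

Such aging was suggested by Slusher, and ultraviolet bleaching by Herbert, as credited in [1,2]. References [1,2] use about 6 W per 1% change at 2000 W, so that $|\Delta\eta_r|\approx0.3\,\delta$. Reference [6] takes $\delta=5\%$ on the sunlit surfaces, from tests of similar paints, and assigns an error of 25% of $a_P$. This corresponds to about $0.15\,\delta$, though the calculation is not shown.

Scheffer noted that the sources could in principle be separated by their decay rates. The Doppler fit in [6] varies both efficiencies but has no constant term. A constant can nearly replace the RTG term [12], and several authors have argued that a non-thermal force may survive [13,14].

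## IV. Discussion

We add a constant sunward force $W_0$ to the two-source law:

$$Mca=W_0+\eta_rQ_r+\eta_eQ_e-0.83\,P . \tag{1}$$

The radio beam efficiency is from [2].

### A. Radiation of electrical heat

Let subscripts 1 and 2 denote 25 and 70 AU. For any quantity $f$, define

$$N[f]=f_2-k(f_1-f_2),\qquad k=\frac{Q_{e2}}{Q_{e1}-Q_{e2}}=1.579 .$$

This extrapolates $f$ to zero electrical heat. Since $N[1]=1$ and $N[Q_e]=0$, Eq. (1) gives

$$W_0=N[Mca]+0.83\,N[P]-\eta_rN[Q_r]=(16.4-1626\,\eta_r)\ \mathrm W, \tag{2}$$

where we have averaged the two Doppler fits.

The efficiency $\eta_e$ has dropped out, and with it the need to model louvers and blankets. An error in $\eta_r$ now multiplies 1626 W, rather than the 2205 W present in 1987.

### B. Asymmetrical radiation from the RTGs

Take the fin tip radius as the unit of length. We model an RTG pair as an isolated cylinder of radius 1/3 and length $L\ge2.2$, with six thin fins along its whole length. We assume:

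- The surfaces are gray and diffuse, with a common initial emissivity $\epsilon=1-\rho\ge0.82$.
- The housing and its end caps share one temperature. The fins share a profile $T(r)$ that does not increase outward from the housing. Every surface is a net emitter.
- Aging changes $\epsilon$ on the sunlit surface $\Sigma$, in any pattern with $|\Delta\epsilon|\le\delta\,\epsilon$.
- The temperatures adjust by a common factor to keep the radiated power $Q$ fixed.

We show that, to first order in $\delta$,

$$|\Delta\eta_r|\le0.13\,\delta . \tag{3}$$

**1. Response to aging.** We use the standard radiosity method [15]. Let $d\mu$ be the normalized cosine-weighted measure on directions leaving a point, and $n_z$ the sunward component of a direction. Let $Kf$ be the integral, over directions that strike the generator, of $f$ at the point struck. By view factor reciprocity, $K$ is symmetric.

With $u=\sigma T^4$, the radiosity is $J=\epsilon u+\rho KJ$ and the net flux is $q=\epsilon(u-KJ)$. Define $g$ and $\psi$ by

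$$g=\int_{\rm escaping}d\mu+\rho Kg,\qquad \psi=\int_{\rm escaping}n_z\,d\mu+\rho K\psi .$$

Then $|\psi|\le g\le1$. Because $K$ is symmetric, a diffuse source $s$ sends power $\int sg\,dA$ and directed power $\int s\psi\,dA$ into space.

To first order, aging adds the source $s=(\Delta\epsilon/\epsilon)q$. Rescaling the temperatures adds no thrust, since the unaged generator is symmetric fore and aft. It therefore suffices to prove

$$\int_\Sigma q|\psi|\,dA\le0.13\,Q. \tag{4}$$

Eliminating $J$ gives an identity we will need:

$$q(x)=\epsilon g(x)u(x)+\int C(x,y)\,[u(x)-u(y)]\,dA_y . \tag{5}$$

The kernel $C=\epsilon^2K(1-\rho K)^{-1}$ is symmetric and nonnegative, and $\int C\,dA_y=\epsilon(1-g)$.

**2. Direct radiation.** The fins form six grooves that cannot see one another. The sunlit surface consists of the sunward groove (two oblique fin faces and a housing arc) and the parts $r>1/2$ of the two face-on fins.

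At a fin point, measure $\theta$ in the cross-section from the outward radial direction, and $\beta$ out of the cross-section. Then

$$d\mu=\pi^{-1}\sin\theta\cos^2\!\beta\,d\theta\,d\beta,\qquad n_z=\nu(\theta)\cos\beta,$$

with $\nu=\cos(\theta-30^\circ)$ on an oblique face and $\nu=\sin\theta$ on a face-on fin.

Rays with $\theta<\phi$ point through the groove's mouth and always escape. Here $\cos\phi=(1/2-r)/d$ and $d=\sqrt{1-r+r^2}$. Their measure $F$, and their directed power on oblique and face-on surfaces, are

$$F=\frac{1-\cos\phi}{2},\qquad p_1=\frac{h+\sqrt3\sin^2\phi}{3\pi},\qquad p_2=\frac{2h}{3\pi},$$

where $h=\phi-\sin\phi\cos\phi$. Write $B=1-F$, which is at most 0.595.

The needed integrals follow from $dr=(\sqrt3/2)\csc^2\phi\,d\phi$ and

$$\int h\csc^2\phi\,d\phi=-\phi\cot\phi,\qquad \int\frac{h\,d\phi}{1+\cos\phi}=\phi\tan\frac\phi2+\cos\phi .$$

| Integrand | Range of $r$ | Twice the integral |
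|---|---|---|
| $F$ | 1/3 to 1/2 | 0.1508 |
| $F$ | 1/2 to 1 | 0.6340 |
| $F^2$ | 1/2 to 1 | 0.4072 |
| $p_1+p_2$ | 1/2 to 1 | 0.8333 |
| $(p_1+p_2)F$ | 1/2 to 1 | 0.5338 |
| $p_1$ | 1/3 to 1 | 0.4982 |

Define $F$, $B$ and the directed power $p_h$ likewise on the housing arc, whose length is $\pi/9$. An infinitely long, black, isothermal groove radiates like a flat plate across its mouth, which has unit width. So over the whole sunward groove the escape fraction integrates to 1 and the directed power to 2/3. Subtracting the fins leaves

$$\int_{\rm arc}F=0.2152,\qquad\int_{\rm arc}B=0.1338,\qquad\int_{\rm arc}p_h=0.1684 .$$

At angle $\alpha$ along the arc, $F=[f(\alpha)+f(60^\circ-\alpha)]/2$, with $f=\sin\alpha/\sqrt D$ and $D=10/9-(2/3)\cos\alpha$. The derivative

$$f'=(\cos\alpha-\tfrac13)(1-\tfrac13\cos\alpha)\,D^{-3/2}$$

decreases on $[0,60^\circ]$. Thus $F$ is concave and lies between its end and midpoint values, so $0.49\le F\le0.685$. Since $n_z\le\cos\beta$, we also have $p_h\le8F/(3\pi)$.

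Everywhere on $\Sigma$, mouth rays contribute more than 1/4 to $\psi$. On the fins this follows from $p_1,p_2>0.3$, and on the arc from $F\ge0.49$ and $\nu>0.65$. Other escaping rays contribute at least −0.073, since every normal is within 60° of the Sun. Reflected rays contribute at least $-\rho B>-0.11$. Hence $\psi>0$ on $\Sigma$.

**3. Reflections.** At every point,

$$\psi\le\int\max(n_z,\rho)\,d\mu\le\frac23+\frac{\rho^3}{3}<0.67,$$

the integral being largest for a normal pointing at the Sun.

On the lit and shaded faces of a sunward oblique fin, $\int\max(n_z,0)\,d\mu$ equals 0.4060 and 0.0727. Adding $0.67\rho B$ gives $\psi\le0.478$ and $\psi\le0.145$ there. Reflected rays therefore contribute at most $0.087B$ on the arc, which sees only lit oblique faces. They contribute at most $0.121B$ anywhere.

For $r>1/2$, the housing fills a measure of at most $\frac12\bigl(1-\sqrt{1-1/(9r^2)}\bigr)\le0.26B$. The reflected contributions on an oblique and a face-on surface then total at most

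$$0.18\,[\,0.74(0.478+0.145)+0.26(2\cdot0.67)\,]\,B<0.15B .$$

**4. The open ends.** A ray aimed at a wall a projected distance $\ell$ away may leave through an end of the groove. It does so from at most a fraction $\ell|\tan\beta|/L$ of the axial positions. Let $e$ be the measure of these rays, and $\omega$ their integral of $\max(n_z,0)$. Integrating over $\beta$ bounds the axial averages:

$$\bar e\le\frac1{\pi L}\int\ell\sin\theta\,d\theta,\qquad \bar\omega\le\frac2{3\pi L}\int\ell\sin\theta\,\max(\nu,0)\,d\theta . \tag{6}$$

On a fin, $\phi<\theta<\pi$ and $\ell\le(\sqrt3/2)\,r/\sin(\theta-60^\circ)$, since the housing can only shorten a ray. For $r>1/2$ the first integral is at most

$$\frac{\sqrt3\,r}{4}\Bigl[\pi-\phi+\sqrt3\ln\frac dr\Bigr]<0.55 .$$

Using $g\le F+e+0.18(B-e)$, we obtain

$$\bar g\le0.18+0.82F+0.144/L\qquad(r>1/2). \tag{7}$$

The second integral in (6), summed across $\Sigma$, has three parts.

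- On the face-on fins, change variable to the radius $x$ at which the ray meets the neighbouring fin's plane. The contribution is at most
$$\frac{3\sqrt3}{4}\int_0^1\!\!\int_{1/2}^1\frac{r x^2\,dr\,dx}{(r^2-rx+x^2)^{3/2}}=\frac{\sqrt3}{2}\Bigl[\frac{5\sqrt3-9}{8}+\frac34\ln3-\frac3{16}\ln(3+2\sqrt3)\Bigr]<0.374 .$$
- On the oblique faces, $\ell\sin\theta\le\sqrt3/2$, and $\nu>0$ only for $\theta<120^\circ$. The contribution is at most
$$\sqrt3\int_{1/3}^1\Bigl(1-\frac{1+r}{2d}\Bigr)dr<0.091 .$$
- For the arc, reverse the rays. From radius $r$ on a fin they have length at most $b=\sqrt{r^2-1/9}$, and $\int\sin\theta\,d\theta\le1-b/r$. The product is at most $1/(18r)$. The two fins together give at most $(\ln3)/9<0.123$.

Thus $\bar\omega$ integrates across $\Sigma$ to less than $0.125/L$.

**5. Folding onto one groove.** All twelve fin faces carry the same $q$. We may therefore move $\psi$ from each face-on surface to the matching point of an oblique face, and add the two. Call the result $V$.

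Consider the sector made of the sunward groove and one sixth of each end cap, with $V=0$ on the caps. It radiates $Q/6$, so (4) becomes

$$\int_{\rm sector}q\,(V-0.78)\,dA\le0 . \tag{8}$$

Steps 2 to 4 give $V\le V_0+\omega$, where $\omega$ is folded in the same way and

$$V_0=\begin{cases}0&\text{on the caps},\\ p_h+0.087B\le0.61&\text{on the arc},\\ 0.411&\text{on fins, } r\le1/2,\\ p_1+p_2+0.15B&\text{on fins, } r>1/2 .\end{cases}$$

The value 0.411 bounds $p_1+0.121B$ on the inner fin. On the outer fin $V_0$ is increasing. It starts above 0.758 and passes 0.78 before $r=0.54$.

We now bound $\int(V_0-0.78)g$ over each region, per unit length. We use $g=1$ on the caps, $g\ge F$ on the arc and inner fins, and (7) on the outer fins. On the outer fins we keep only the positive part of the integrand, which adds less than 0.002.

**Table II.** Contributions per unit length.

| Region | Evaluation | Upper bound |
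|---|---|---|
| Caps | $-0.78\,\pi/(27L)$ | $-0.090/L$ |
| Arc | $0.49(0.1801-0.61\pi/9)-0.17(0.2152)$ | $-0.052$ |
| Inner fins | $-0.369(0.1508)$ | $-0.055$ |
| Outer fins | $(0.18+0.144/L)(0.1083)+0.82(0.0734)+0.002$ | $0.082+0.016/L$ |
| End rays, $\int\bar\omega$ | Step 4 | $0.125/L$ |
| Sum | | $-0.025+0.051/L$ |

In the arc entry, $0.1801=\int V_0$, and we have split $V_0-0.78$ as $(V_0-0.61)-0.17$. The sum is negative for $L\ge2.2$.

**6. Arbitrary fin temperature.** Since $0\le q\le\epsilon u$, the left side of (8) is at most

$$\Lambda(u)=\int q\,(V_0-0.78)\,dA+\epsilon\int u\,\omega\,dA .$$

This is linear in $u$. Every allowed $u$ is a positive superposition of indicator functions of sets $A$, each consisting of the caps, the arc, and the fins out to some radius $r_0$. For such an indicator, (5) gives

$$\Lambda=\epsilon\int_A[(V_0-0.78)g+\omega]+\int_A\int_{A^c}C(x,y)\,[V_0(x)-V_0(y)] .$$

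If $r_0\ge1/2$, then $V_0$ is nowhere larger on $A$ than outside it, so the double integral is nonpositive. The single integral is negative by Table II.

If $r_0<1/2$, only the arc contributes positively to the double integral. It gives at most $\epsilon L(0.61-0.411)(0.1338)<0.027\,\epsilon L$. The face-on fins' share of $\omega$ is absent, leaving less than $0.046/L$. Hence

$$\frac{\Lambda}{\epsilon L}\le0.027-0.052+\frac{0.046-0.090}{L}<0 .$$

This proves (8), and so (3).

At 2000 W the bound is 2.6 W per 1% change, less than half the value used in [1,2]. With $\delta=5\%$, the coating can shift Eq. (2) by at most 10.6 W.

### C. Sunlight and external loads

Absorbed sunlight is re-emitted mainly from the antenna's sunward face [7]. Suppose the orbit fits omit an outward force $\chi S$ from this cause. Suppose also that the external electrical loads have their own efficiency $\eta_x$. By Table I, Eq. (2) changes by

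$$\Delta W_0=-[\,16.1\,\chi+14.1(\eta_e-\eta_x)\,]\ \mathrm W .$$

We expect $\chi\ge0$. We also expect $\eta_x\le\eta_e$, because external loads do not radiate through the louvers. Both corrections then lower $W_0$. So does a reduced efficiency for the internal science instruments, whose power has $N=-16.7$ W.

We omit all three, which is conservative for an upper limit, and we claim no lower limit. Even with the opposite solar sign, $\chi=-0.1$, the shift would be only 1.6 W.

### D. Total of all effects

Table III carries the published errors through Eq. (2). An error that is independent at the two dates is multiplied by $\sqrt{k^2+(1+k)^2}=3.02$. An error in the 22.5 W decline, at fixed mean, is multiplied by $k+1/2$.

**Table III.** Error budget for $W_0$.

| Source | Treatment | Watts |
|---|---|---|
| Doppler half-life [6] | 6.9% of the decline, ×2.08 | 3.2 |
| Form of Doppler fit | Half the difference in Table I | 2.5 |
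| Amplitude and mass [6,7] | 10.6% of 12.7 W | 1.3 |
| Power telemetry [7] | 1.8 W × 0.56 × 3.02 | 3.0 |
| Departure from Eq. (1) [6] | 0.78 W × 3.02 | 2.4 |
| Transmitter telemetry [6] | 2.5% of $a_P$ at the later date, ×2.58 | 4.2 |
| Heater units [6] | 2.2% of $a_P$ | 1.4 |
| *Subtotal* | | 7.3 |
| Geometry [6] | 5% of $a_P$ assigned to $\eta_r$, ×1626/2205 | 2.4 |
| RTG coating | Eq. (3) with $\delta=5\%$ | 10.6 |
| *Total in quadrature* | | 13 |

For comparability with [6], the full 5% coating change is counted as one standard deviation.

## V. Comparison with experiment

We take $\eta_r=0.0104$, the smaller of the two values in Section III and so the one that gives the weaker limit. Equation (2) yields $W_0=-0.5\pm13$ W. The corresponding acceleration is

$$a_0=(-0.1\pm1.8)\times10^{-10}\ \mathrm{m\,s^{-2}},\qquad a_0<2.8\times10^{-10}\ \mathrm{m\,s^{-2}}\quad(95\%).$$

Why does the missing fifth disappear? With the efficiencies of [6], the shortfall is 14.2 W at 25 AU and 8.5 W at 70 AU. The ratio is 0.60, and the ratio of the electrical heats is 0.61. The shortfall thus decays as electrical heat does. Solving Eq. (1) at both dates gives $\eta_e=0.56\pm0.10$. This is close to the independently computed 0.553 of [7], although the definitions of electrical heat differ slightly.

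**Table IV.** Constant sunward force, in percent of $a_P$. Each limit is the central value plus 1.645 standard deviations.

| Analysis | Estimate | 95% limit |
|---|---|---|
| Residual and budget of [6] | $20\pm26$ | 63 |
| A model with zero residual and only the coating error of [6] | $0\pm25$ | 41 |
| **This paper** | $\mathbf{-1\pm20}$ | **32** |
| This paper, with the coating coefficient of [6] in place of (3) | $-1\pm22$ | 35 |
| This paper, with the coating fixed at its worst value | $16\pm12$ | 35 |
| This paper, with a Doppler slope error of $\pm0.04$ | $-1\pm25$ | 40 |
| This paper, assuming only $\eta_r\ge0$ | $\le25\pm11$ | 44 |

The last row uses neither computed efficiency, yet it still improves on the first. By (3), its assumption holds unless the sunlit emissivity rose by more than about 8%.

The most sensitive input is the Doppler slope. In units of $10^{-10}\ \mathrm{m\,s^{-2}}$ per year, the value used here is 0.18. Pioneer 11 gives $0.18\pm0.03$ [5]. Toth's independent program gives $0.21\pm0.04$ for Pioneer 10 [16], and Table IV includes a row with his error.

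Each reduction of 0.01 in the slope raises $W_0$ by 2.6 W. The slope of 0.12 quoted in [2] from a seven-year arc would restore a residual near 24%. A reader who distrusts the extended data, as [14] does, should therefore keep Eq. (3) but not our limit.

A constant bias in the Doppler acceleration cannot be told from $W_0$, and no row includes one. Allowing $\pm1\times10^{-10}\ \mathrm{m\,s^{-2}}$ for it raises the first limit to 67% and ours to 37%.

## VI. Conclusions and future works

Thermal recoil accounts for both the size and the decline of the Pioneer 10 acceleration, with no constant remainder. Relative to the most complete published budget, the coating term falls from 25% to 16% and the total error from 26% to 20%. The upper limit on a constant sunward force is halved, partly through the smaller error and partly through the lower central value.

The gain in precision is moderate, and it has limitations. The 5% range for the coating and the two-source law are inherited from earlier work. Equation (3) covers only directly sunlit surfaces of an idealized generator. It omits the preferential cooling of the more emissive side, which should reduce the thrust, although we have not proved this. It also omits the change in radiation striking the antenna, where a 5% change would be worth 0.8 W. We offer no explanation of the spin changes.

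The next step is to fit Eq. (1), including $W_0$, directly to the tracking data and the full telemetry [8]. Beyond that, the coating will have to be measured, and fin root temperatures have been proposed for this [17]. For aging of a single sign, the inequality $|\psi|\le g$ of Section IV B gives $|\Delta\eta_r|\le4|\Delta T|/T$ at fixed power. Near 420 K, limiting the temperature shift to 0.3 K would hold the coating term below 5 W without relying on paint tests.
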